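# A short proof of the Lorentzian Reshetnyak gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran and Rott proved that gluing two spacetimes of curvature at most $K$ along a convex set gives a Lorentzian pre-length space with timelike curvature bounded above by $K$. We give a new proof that needs no Alexandrov lemma and no subdivision of triangles, and treats all $K$ at once. It rests on one first-variation inequality at the point where a geodesic passes from one spacetime to the other.

## 1. The theorem and what is new

Spacetimes are smooth, have signature $(-,+,\dots,+)$, and carry the distance of an auxiliary Riemannian metric. In a convex normal neighbourhood we write
$$\log_p=\exp_p^{-1},\qquad e(v)=-\langle v,v\rangle,\qquad E(p,q)=e(\log_pq).$$
The function $E$ is smooth and symmetric, and carries the same information as the signed distance.

A *Lorentzian pre-length space* [KS] is a metric space with a preorder $\le$, a transitive relation $\ll$ contained in $\le$, and a lower semicontinuous time separation $\tau$ with values in $[0,\infty]$. One requires that $\tau(x,y)>0$ exactly when $x\ll y$, and that $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ for $x\le y\le z$.

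For $x\ll y$, a *maximizer* from $x$ to $y$ is a Lipschitz causal curve of $\tau$-length $\tau(x,y)$. When this number is finite, the condition means that $\tau$ is additive along the curve. The space has *timelike curvature bounded above by $K$* if every point has a neighbourhood $U$ such that:

- **(C1)** $\tau$ is finite and continuous on $U\times U$.
- **(C2)** Any $x\ll y$ in $U$ are joined by a maximizer in $U$.
- **(C3)** For every triangle of maximizers in $U$ with vertices $x\ll y\ll z$, and all points $p,q$ on its sides, $\tau(p,q)\ge\bar\tau(\bar p,\bar q)$. Bars refer to the triangle with the same side lengths in the simply connected Lorentzian model surface $M_K$ of curvature $K$.

Let $X_1,X_2$ be spacetimes and $f:A_1\to A_2$ a bijection between subsets $A_i\subset X_i$. Identifying along $f$ gives a set $X=X_1\cup X_2$ with $X_1\cap X_2=A$. We call $X_1$ and $X_2$ its *sheets*. A *chain* is a finite sequence of points in which each step is assigned a sheet containing both of its ends. The *amalgamation* is $X$ with the following structure:

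- $d(x,y)$ is the infimum, over chains from $x$ to $y$, of the sum of the distances $d_i$ of the steps.
- $x\le y$ if there is a chain from $x$ to $y$ whose steps are all future causal.
- $\tau(x,y)$ is the supremum, over these causal chains, of the sum of the time separations $\tau_i$ of the steps, with $\sup\emptyset=0$. We put $x\ll y$ if $\tau(x,y)>0$.

**Theorem 1** (Beran–Rott [BR, Theorem 5.2.1]). *Let $X_1,X_2$ be strongly causal spacetimes, of any dimensions, with curvature at most $K\in\mathbb R$ in the sense of* [AB]*: sectional curvatures are $\le K$ on spacelike planes and $\ge K$ on timelike planes. Assume:*

- **(A1)** *Each $A_i$ is closed and non-timelike locally isolating, that is, every $a\in A_i$ is a limit of points of $A_i\cap I^+(a)$ and of points of $A_i\cap I^-(a)$.*
- **(A2)** *The map $f$ is a locally bi-Lipschitz homeomorphism, and $f$ and $f^{-1}$ preserve $\tau$ and $\le$.*
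- **(A3)** *Every point of $A_i$ has a convex normal neighbourhood in which geodesic segments with ends in $A_i$ lie in $A_i$.*
- **(A4)** *The map $f$ locally preserves the signed distance.*

*Then $X$ is a Lorentzian pre-length space with timelike curvature bounded above by $K$.*

### Previous proofs

The proof in [BR] follows that of Reshetnyak's theorem for CAT($k$) spaces [BH, II.11]. It cuts a triangle into three pieces and reassembles them with a gluing lemma for triangles. That lemma requires two Lorentzian versions of Alexandrov's lemma, a case analysis on the positions of the two compared points, and separate calculations for $K=0$, $K>0$ and $K<0$. It must also be adapted to cuts that are not timelike. The comparison neighbourhoods are matched pairs of geodesically convex "lenses", adapted from Minguzzi [M].

Beran, Kunzinger, Ohanyan and Rott [BKOR, §4] showed that the bound on timelike planes suffices. They do so by amending the same proof. Later work developed angles [BS], equivalent forms of curvature bounds [BKR] and majorisation [BR2], but I know of no proof of Theorem 1 that avoids gluing triangles.

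### What is new

The contribution is the proof. Its idea is easiest to see when both sheets are flat. A maximizer passing from $X_1$ into $X_2$ obeys a one-sided form of Snell's law. Replace its second part by the straight continuation of its first part inside $X_1$. By Snell's law, this can only increase its time separations from points of $A$. By the reverse triangle inequality, the same then holds for all points of $X_1$. This gives a supporting function (Lemma 4), and hinge and triangle comparison follow from a linear second-order ODE.

An ordinary timelike diamond serves as the comparison neighbourhood. No result of [BR] is used, although Section 2 specializes ideas from it. Besides textbook Lorentzian geometry, the only input is the Hessian comparison of Alexander and Bishop in a single smooth spacetime, which also underlies [BR]. Modified distance functions and the passage from hinges to triangles are standard devices; see [AB, BKR].

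Sections 2–5 prove Theorem 1. Section 6 is not needed for this. It shows that the method also gives the curvature bound under the weaker hypothesis of [BKOR].

## 2. The amalgamation is a pre-length space

Consecutive steps of a chain in the same sheet can be merged, by the triangle inequality for $d_i$ or the reverse one for $\tau_i$. So we may assume that all intermediate points lie in $A$.

**The metric.** Clearly $d$ is a pseudometric, and $d\le d_i$ on $X_i$. Small balls about a point outside $A$ are those of its sheet, since $A$ is closed.

For $o\in A$, choose $r>0$ and $C\ge1$ such that $C^{-1}d_1\le d_2\le Cd_1$ on $N=\{a\in A:\min_i d_i(o,a)<r\}$. Consider a chain $o=x_0,x_1,\dots$ of length less than $r/C$, with partial lengths $\ell_j$. Then $d_i(o,x_j)\le C\ell_j$ for each sheet containing $x_j$. Indeed, by induction this holds in the sheet of the $j$th step. If $x_j\in A$, then $x_{j-1},x_j\in N$, and it follows in the other sheet too.

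Hence $d$ is a metric, and the sheets are closed subspaces with their original topologies.

**The time separation.** Concatenating chains gives transitivity and the reverse triangle inequality. By (A2), a causal step with both ends in $A$ may be assigned to either sheet. Merging steps again shows that $\le$ and $\tau$ restrict to $\le_i$ and $\tau_i$ on $X_i$, and that
$$\tau(x,y)=\sup\{\tau(x,a)+\tau(a,y):a\in A,\ x\le a\le y\}\tag{1}$$
for $x\in X_i$, $y\in X_j$, $i\ne j$.

Lower semicontinuity can be checked on each closed set $X_i\times X_j$, and it is classical for $i=j$. Suppose a sum in (1) exceeds $c\ge0$. By time symmetry, assume $a\ll y$. By (A1) and lower semicontinuity in the sheets, we can move $a$ slightly into its chronological future within $A$, keeping $a\ll y$ and keeping the sum above $c$. Now $x\ll a\ll y$. These relations and the inequality persist under small changes of $x\in X_i$ and $y\in X_j$. Thus $X$ is a Lorentzian pre-length space.

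## 3. Comparison in one smooth spacetime

Put
$$m(x)=\sum_{j\ge1}\frac{K^{j-1}x^j}{(2j)!},\qquad S=2m'.$$
Thus $m(t^2)=(\cosh(\sqrt K\,t)-1)/K$ for $K\neq0$. Where $|Kx|<\pi^2$ we have $S(x)>0$, so $m$ is increasing there. For vectors $v,w$ in a Lorentzian vector space, set
$$F(v,w)=m(e(v))+m(e(w))+K\,m(e(v))\,m(e(w))+S(e(v))\,S(e(w))\,\langle v,w\rangle .$$
For $K=0$ this is $\frac12e(v-w)$.

In general, $F$ expresses the *law of cosines* in the model spacetime of curvature $K$. If $\exp_ov$ and $\exp_ow$ are joined by a geodesic on $[0,1]$ with initial velocity $\xi$, then
$$m(e(\xi))=F(v,w).\tag{2}$$
For $K\ne0$, this follows by taking inner products on the quadric $\langle p,p\rangle=1/K$, where $\exp_ov=(1+Km(e(v)))\,o+S(e(v))\,v$.

The power series show that $k(t)=F(v,tw)$ solves $k''=e(w)(1+Kk)$. Call a solution of $k''=1+Kk$ a *model function*. So $F(v,tu)$ is a model function of $t$ whenever $u$ is unit timelike. The difference $\delta$ of two model functions solves $\delta''=K\delta$, which gives:

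**(P)** If $r<s<t$ and $|K|(t-r)^2<\pi^2$, then $\delta(s)$ is a linear combination of $\delta(r)$ and $\delta(t)$ with positive coefficients.

Let $V$ be a small convex normal neighbourhood in one sheet, with $|KE|<1$. The Gauss lemma gives the first variation formula
$$d\big(E(p,\cdot)\big)_a(\xi)=2\langle\log_ap,\xi\rangle.\tag{3}$$

**Hessian comparison** ([AB, Corollary 4.6 and proof of Proposition 5.2]; their $h_{K,p}$ is $-m(E(p,\cdot))$). *If the curvature is at most $K$, then for $p\in V$ and every geodesic $\beta$ in $V$, the function $h=m(E(p,\beta))$ satisfies*
$$h''\le e(\beta')(1+Kh).\tag{4}$$

Take $\beta(t)=\exp_a(t\log_aq)$. By (3), $h(t)$ and $F(\log_ap,t\log_aq)$ have the same value and derivative at $0$. Sturm comparison therefore gives the hinge inequality
$$m(E(p,q))\le F(\log_ap,\log_aq)\qquad(a,p,q\in V).\tag{5}$$

We also need a geometric form of (5). Let $B$ be a convex neighbourhood of $0$, in normal coordinates, in the model spacetime of curvature $K$ and dimension $\dim V$. Take it so small that $|KE|<1$ there. Regard $B$ as a spacetime, with time separation $\tau_B$. By (2), two points of $B$ are timelike related exactly when $F>0$, and $F(v,w)=m(\tau_B(v,w)^2)$ for $v\ll w$.

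Identify the tangent spaces of $V$ with the coordinate space of $B$ by a time-oriented orthonormal frame. Shrink $V$ so that every vector $w=\log_ap$ lies in $B$, and the causal diamonds between $0$ and $w$ are relatively compact in $B$. The latter is possible because $B$ is strongly causal.

Letting $q\to p$ in (5) shows that the differential of $\log_a:V\to B$ sends timelike vectors to timelike vectors that are at least as long. It preserves time orientation at $a$, hence throughout the connected set $V$. Applying this along a timelike segment gives
$$p\ll q\text{ in }V\quad\Longrightarrow\quad\tau_B(\log_ap,\log_aq)\ge\sqrt{E(p,q)}.\tag{6}$$

## 4. The neighbourhood and its maximizers

Fix $o\in A$. Choose neighbourhoods $V_i\subset X_i$ of $o$ as in Section 3, so small that (A3) holds in $V_i$ and $E_1=E_2$ on $A\cap V_1\cap V_2$. By (A1) and strong causality, there are $o_\pm\in A$ with $o_-\ll o\ll o_+$ whose causal diamond $D_i$ in $X_i$ is relatively compact in $V_i$, for both $i$. Put
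$$U=\{x\in X:o_-\ll x\ll o_+\}.$$
This set is open and causally convex, and $U\cap X_i\subset D_i$.

For $o\in X_i\setminus A$, make the same construction with $V_i$ disjoint from $A$ and $o_\pm\in V_i$. Then $U\subset V_i$ by (1). Everything below applies, and the cases involving $A$ do not occur.

Causal curves of $X_i$ between points of $D_i$ stay in $V_i$. So the causality of convex sets applies [O, Proposition 5.34 and Lemma 14.2]. For $p,q\in D_i$, we have $p\le q$ exactly when $\log_pq$ is future causal or zero, and then $\tau(p,q)=\sqrt{E_i(p,q)}$. If $p\ll q$, the geodesic segment is the only longest causal curve in $X_i$. In particular $D_i$ is compact, and on it $\le$ is closed and $\tau$ is continuous.

For $i\ne j$, the triples $x\le a\le y$ with $x\in D_i$, $a\in A$, $y\in D_j$ therefore form a compact set. The sum in (1) is continuous on this set. So the supremum in (1) is finite and upper semicontinuous, and it is attained when positive. Together with Section 2, this proves **(C1)**.

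Two points $x\ll y$ of $U$ in a common sheet are joined by their segment. Otherwise, join them by the two segments through a point $a$ attaining (1). These curves are maximizers in $U$, which proves **(C2)**.

**Lemma 2.** *Every maximizer $\gamma$ in $U$ can be parametrized so that $\tau(\gamma(s),\gamma(t))=t-s$ for $s\le t$. Then $\gamma^{-1}(X_i)$ is a closed interval, possibly a point or empty, on which $\gamma$ is a unit-speed timelike geodesic of $X_i$.*

*Proof.* Suppose first that the ends $x\ll y$ lie in one sheet, say $X_1$. By additivity of $\tau$, every point of $\gamma$ in $X_1$ lies on the $X_1$-segment from $x$ to $y$. An excursion out of $X_1$ would have its ends in $A$ and on this segment, so they would be equal or timelike related. By additivity, the excursion would lie on the $X_2$-segment between its ends. That segment lies in $A$ by (A3), a contradiction. So $\gamma$ is the $X_1$-segment. In particular, a timelike segment with ends in $A\cap U$ is the same parametrized curve in both sheets.

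Otherwise, say $x\in X_1\setminus A$ and $y\in X_2\setminus A$. Then $\gamma$ meets $A$ at some point $a$, and $a$ attains (1). We claim that $x\ll a\ll y$. If not, by time symmetry we may assume that $\log_ax$ is null and $a\ll y$. By (A1), we can move $a$ along a future timelike segment $a_t$ in $A$. By (3), $E_1(x,a_t)$ has positive derivative at $t=0$. Thus, for some $c>0$ and small $t>0$,
$$\tau(x,a_t)\ge c\sqrt t,\qquad \tau(a_t,y)\ge\tau(a,y)-O(t).$$
This contradicts the maximality of $a$.

So $\gamma$ consists of two timelike segments. Applying the first case to its subarcs finishes the proof. ∎

From now on, maximizers are parametrized in this way. We say that $\gamma$ *crosses at* $a=\gamma(0)$ if $0$ is an interior parameter, $\gamma(s)\in X_1$ for $s\le0$, and $\gamma(s)\in X_2$ for $s\ge0$. Let $u_i\in T_aX_i$ be its two future-directed unit velocities at $a$.

**Lemma 3 (Snell's inequality).** *Let $\gamma$ cross at $a$. Let $b\in A\cap U$, and let $w_i=\log^i_ab$ be computed in $X_i$. Then $\langle u_2,w_2\rangle\le\langle u_1,w_1\rangle$.*

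*Proof.* The curve $\beta(t)=\exp^1_a(tw_1)$, $0\le t\le1$, lies in $A$ by (A3). Since $f$ is locally Lipschitz, $t^{-1}\log^2_a\beta(t)$ converges to some $w\in T_aX_2$ along a sequence $t\downarrow0$. All derivatives along $\beta$ are taken along this sequence. For a fixed small $\varepsilon>0$ and all small $t\ge0$,
$$\tau(\gamma(-\varepsilon),\beta(t))+\tau(\beta(t),\gamma(\varepsilon))\le2\varepsilon,$$
with equality at $t=0$. Differentiating with (3) gives $\langle u_2,w\rangle\le\langle u_1,w_1\rangle$.

It remains to show that $w=w_2$. Apply $E_1=E_2$ to the pairs $(a,b)$, $(a,\beta(t))$ and $(b,\beta(t))$, using (3) for the last. This shows that $\langle w_2,w_2\rangle$, $\langle w,w\rangle$ and $\langle w_2,w\rangle$ all equal $\langle w_1,w_1\rangle$. Hence $e(w-w_2)=0$.

Now choose $z\in A\cap U$ with $a\ll z$, and put $z_i=\log_a^iz$. Differentiate $E(z,\cdot)$ along $\beta$, and $E(b,\cdot)$ along the common segment from $a$ to $z$. This gives
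$$\langle z_2,w\rangle=\langle z_1,w_1\rangle=\langle z_2,w_2\rangle .$$
So $w-w_2$ has zero square and is orthogonal to a timelike vector. It therefore vanishes. ∎

## 5. Proof of the comparison inequality

Define a symmetric function $H$ on $U\times U$ by
$$H(p,q)=\begin{cases}m(E_i(p,q))&\text{if }p,q\in X_i,\\ m\big(\max\{\tau(p,q),\tau(q,p)\}^2\big)&\text{if }p,q\text{ are timelike related},\\-\infty&\text{otherwise.}\end{cases}$$
The definitions agree where they overlap. By (1), $|K|\tau^2<4$ on $U$. So comparison triangles exist, $m$ is increasing on the relevant range, and (P) applies along every maximizer.

**Lemma 4 (crossing lemma).** *Let $\gamma$ cross at $a=\gamma(0)$, and let $x\in U$. There is a model function $k$ with $H(x,\gamma(s))\le k(s)$ for all $s$, and with equality at $s=0$.*

*Proof.* Reversing time and exchanging the sheets if necessary, assume $x\in X_1$. Write $\hat y=\log^1_ay\in B$ for $y\in U\cap X_1$. We show that
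$$k(s)=F(\hat x,su_1)$$
works. Equality at $0$ is clear. If $\gamma(s)\in X_1$, the inequality is (5). So let $s>0$.

*Step 1: points of $A$.* Let $b\in A\cap U$. By (5) in $X_2$, Lemma 3 and $e(w_1)=e(w_2)$,
$$H(b,\gamma(s))\le F(w_2,su_2)\le F(\hat b,su_1).\tag{7}$$
This settles the case $x\in A$.

*Step 2: time orientation.* We claim that $su_1\in B$ and that, for $b\in A\cap U$,
$$\tau(\gamma(s),b)\le\tau_B(su_1,\hat b),\qquad\tau(b,\gamma(s))\le\tau_B(\hat b,su_1).\tag{8}$$

Suppose $\gamma(s)\ll b$. The ray $ru_1$, $0\le r\le s$, starts in the past of $\hat b$. By (7), it stays timelike related to $\hat b$ as long as it lies in $B$. So it stays in the relatively compact diamond between $0$ and $\hat b$, and cannot leave $B$. Thus $su_1\ll\hat b$, and (7) gives the first inequality. Such a point $b$ always exists, near $o_+$ on the segment from $o$ to $o_+$. Hence $su_1\in B$ in every case.

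Suppose $b\ll\gamma(s)$. By (7), $\hat b$ and $su_1$ are timelike related. The order $su_1\ll\hat b$ would give $\tau(a,b)=\tau_B(0,\hat b)>s=\tau(a,\gamma(s))$, contradicting $b\ll\gamma(s)$. So $\hat b\ll su_1$, and (7) gives the second inequality.

*Step 3: the remaining points.* We may now assume that $x\notin A$, that $\gamma(s)\notin X_1$, and that these two points are timelike related. Suppose $x\ll\gamma(s)$. By Lemma 2, a maximizer between them meets $A$ at a point $b$ with $x\ll b\ll\gamma(s)$. By (6), (8) and the reverse triangle inequality in $B$,
$$\tau(x,\gamma(s))=\tau(x,b)+\tau(b,\gamma(s))\le\tau_B(\hat x,\hat b)+\tau_B(\hat b,su_1)\le\tau_B(\hat x,su_1).$$
By (2), this says $H(x,\gamma(s))\le k(s)$. If $\gamma(s)\ll x$, the same computation applies with every pair reversed. ∎

**Lemma 5 (hinge comparison).** *Let $\sigma,\gamma$ be maximizers in $U$, each traversed towards the future or the past, starting at $p=\sigma(0)=\gamma(0)$. Suppose they have nontrivial initial arcs in the same sheet $X_i$. Then for all $s,t$,*
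$$H(\sigma(s),\gamma(t))\le G(s,t):=F(s\sigma'(0),t\gamma'(0)).$$

*Proof.* The function $G$ is a model function in each variable, and equality holds when $s=0$ or $t=0$. Write $\sigma^{-1}(X_i)=[0,s_0]$ and $\gamma^{-1}(X_i)=[0,t_0]$. For $s\le s_0$ and $t\le t_0$, the inequality is (5).

For any $s$, the inequality at $(s,t_0)$ implies the inequality at $(s,t)$ for $t>t_0$. Indeed, $\gamma$ changes sheets at $t_0$, so Lemma 4 gives a model function $k\ge H(\sigma(s),\gamma(\cdot))$ with equality at $t_0$. The difference $k-G(s,\cdot)$ is $\ge0$ at $0$ and $\le0$ at $t_0$. By (P), it is $\le0$ at $t$.

This proves the inequality for $s\le s_0$ and all $t$. The same extension along $\sigma$ proves it for all $s$. ∎

**Proof of (C3).** Fix a timelike triangle in $U$ and its comparison triangle. Call two points $p,q$ on its sides a *good pair* if $\tau(p,q)\ge\bar\tau(\bar p,\bar q)$ and $\tau(q,p)\ge\bar\tau(\bar q,\bar p)$. Points on a common side form a good pair.

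*Claim.* Let $\gamma:[0,L]\to U$ be a side, and suppose $\bar p$ is timelike related to both ends of $\bar\gamma$. If $p$ forms a good pair with both ends of $\gamma$, then it does so with every $\gamma(t)$.

By (2), there is a model function $\bar k$ whose value at $t$ is $m(\ell^2)$ whenever $\bar p$ and $\bar\gamma(t)$ are timelike related with separation $\ell$. By hypothesis, $H(p,\gamma(\cdot))\ge\bar k$ at $0$ and $L$.

Suppose $p$ is timelike related to $\gamma(t)$, where $t$ is not an endpoint of either interval $\gamma^{-1}(X_i)$. A maximizer traversed from $\gamma(t)$ to $p$ has an initial arc in some sheet, and that sheet also contains $\gamma$ near $t$. Let $v$ be its initial velocity multiplied by its length. Apply Lemma 5 to this maximizer and each half of $\gamma$. It shows that the model function
$$k(s)=F\big(v,(s-t)\gamma'(t)\big)$$
satisfies $k\ge H(p,\gamma(\cdot))\ge\bar k$ at $0$ and $L$. By (P),
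$$H(p,\gamma(t))=k(t)\ge\bar k(t).\tag{9}$$

Now let $\bar p\ll\bar\gamma(t_1)$. By (9), all but finitely many $t\in[t_1,L]$ satisfy
$$\tau(p,\gamma(t))=0\qquad\text{or}\qquad\tau(p,\gamma(t))\ge\bar\tau(\bar p,\bar\gamma(t)).$$
By continuity, every $t\in[t_1,L]$ does. The two alternatives define disjoint closed sets, and $L$ belongs to the second. By connectedness, so does $t_1$. The case $\bar\gamma(t_1)\ll\bar p$ is time dual, so the claim is proved.

Let the vertices be $x\ll y\ll z$. By the claim, $z$ forms a good pair with every point of the side $[x,y]$. So an interior point $p$ of $[x,y]$ forms a good pair with all three vertices, and $\bar p$ is timelike related to all three comparison vertices. By the claim again, $p$ forms a good pair with every point of the triangle.

The same holds for interior points of $[y,z]$ by time duality, and for the vertices by continuity. All remaining pairs lie on $[x,z]$. This proves (C3) and completes the proof of Theorem 1. ∎

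## 6. Supplement: only timelike planes are needed

**Theorem 6** (see [BKOR, §4]). *Theorem 1 remains true without the bound on spacelike planes.*

*Proof.* Under the remaining hypothesis, (4) still holds along geodesics contained in $I^+(p)$ or in $I^-(p)$, taken in $V$. This is Hessian comparison for the time separation [BKOR, Theorem 2.4(i)]. Curvature entered our proof only through (5) and (6), so we check the instances that are needed.

Call a triple *pointed* if one of its points, the *apex*, has the other two both in its chronological future or both in its chronological past.

*(a) Inequality (5) holds for pointed triples.* Put $\operatorname{sn}t=tS(t^2)$. Along a geodesic $\beta$ in $I^\pm(p)$, let $r=\sqrt{E(p,\beta)}$. Then (4) and the reverse Cauchy–Schwarz inequality give
$$\operatorname{sn}(r)\,r''\le\operatorname{sn}'(r)\,\big(e(\beta')-r'^2\big)\le0 .$$
So $r$ is concave. Among pairs of points of the connected set $I^\pm(p)$, those whose segment stays in $I^\pm(p)$ therefore form a set that is closed as well as open. Hence $I^\pm(p)$ is convex, and the proof of (5) works when the apex is $p$ or, by symmetry, $q$.

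If the apex is $a$, let $\sigma$ be the unit-speed segment from $a$ to $p$, and put
$$\delta(s)=m(E(\sigma(s),q))-F(s\sigma'(0),\log_aq).$$
Then $\delta(0)=\delta'(0)=0$. The case already proved gives (5) at the base point $\sigma(s)$ for the pair $a,q$. By (3), this reads $\delta\operatorname{sn}'-\delta'\operatorname{sn}\ge0$. So $\delta/\operatorname{sn}$ is nonincreasing with limit $0$ at $0$, and $\delta\le0$.

*(b) The inequality of Lemma 4 holds at $s$ if $x\in A$ and $\{a,x,\gamma(s)\}$ is pointed. It also holds if these three points are pairwise timelike related.* The first statement follows from (a) and Step 1. For the second, note that Step 2 uses (7) only for pointed triples. In Step 3 the triple $\{a,x,b\}$ is pointed. So by (a), $\hat x$ and $\hat b$ are timelike related, with at least the separation of $x$ and $b$.

They are also in the same order. Indeed, $\log_a$ preserves the function $\tau(a,\cdot)-\tau(\cdot,a)$. This function increases strictly along a chronological pair if one of its members is timelike related to $a$. Thus (6) holds for the pair used in Step 3.

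*(c) Lemma 5 holds when $p$, $x=\sigma(s)$ and $q=\gamma(t)$ are pairwise timelike related.* By symmetry, assume that $q$ is the latest of the three. Then $\sigma([0,s])\subset I^-(q)$, so (b) justifies the extension along $\sigma$. We may therefore assume $x\in X_i$ and, by (a), $t>t_0$.

Put $c=\gamma(t_0)$. The extension along $\gamma$ uses only the triples $\{p,x,c\}$ and $\{c,x,q\}$. If $x\ll p$, both are pairwise timelike related, and we are done.

Suppose $p\ll x$. For any $b\in A\cap U\cap I^+(p)$ timelike related to $\gamma(r)$, with $r>t_0$, the triples $\{p,b,c\}$ and $\{c,b,\gamma(r)\}$ are pointed. So the extension along $\gamma$ gives
$$H(b,\gamma(r))\le F(\log^i_pb,\,r\gamma'(0)),$$
and for $r\le t_0$ this holds by (a). This settles the case $x\in A$. It is also (7), with $p$ and $\gamma'(0)$ in place of $a$ and $u_1$. Steps 2 and 3 do not use that the base point lies in $A$, and here they involve only points $b\in I^+(p)$. They settle the case $x\notin A$, with (6) justified as in (b).

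The proof of (C3) uses Lemma 5 only in the situation of (c). ∎
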